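\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Camb}{Camb}
\DeclareMathOperator{\DCamb}{DCamb}
\DeclareMathOperator{\DC}{DC}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Binary trees and the framework for the oriented cycle]{Periodic binary trees and the Cambrian framework for the oriented cycle}
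\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reading and Speyer modeled the cluster algebra of the oriented $n$-cycle by gluing together two graphs of sortable elements, and proved that the glued graph is a complete descending framework.
We give a short elementary proof of their theorem.
Vertices are encoded as periodic binary trees, labels as the arrows of these trees, and edges as rotations.
The gluing then superimposes two trees with the same finite subtrees, and the Transition condition follows from one calculation that applies to every edge.
\end{abstract}

\maketitle

\section{Introduction}
A \newword{framework} for an exchange matrix $B$ is a graph with vector labels that change along each edge as $\mathbf c$-vectors change under mutation.
Reading and Speyer introduced frameworks and built them from sortable elements, first for acyclic $B$ with Cartan companion of finite type~\cite{framework} and then for acyclic $B$ with Cartan companion of affine type~\cite{afframe}.
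In~\cite{cycle} they treated the remaining affine case, the cyclic orientation $\Omega$ of an $n$-cycle, $n\ge3$.
Here some sortable elements have only $n-1$ labels.
The missing labels are supplied by gluing these elements to sortable elements for the opposite orientation.
The resulting labeled graph $(\DCamb_\Omega,\DC_\Omega)$ is the subject of their main theorem \cite[Theorem~1.1]{cycle}.

\begin{theorem}\label{cycle thm}
The pair $(\DCamb_\Omega,\DC_\Omega)$ is a framework for the oriented $n$-cycle.
It is complete, descending, exact, well-connected, polyhedral and simply connected.
\end{theorem}

As a consequence, $\DCamb_\Omega$ is the principal-coefficients exchange graph, and its labels give the $\mathbf c$-vectors, the exchange matrices and the $\mathbf g$-vector fan \cite[Corollary~1.2]{cycle}.

The proof in~\cite{cycle} applies the acyclic Cambrian framework theorem inside parabolic subgroups, and then deals separately with the labels that come from gluing.
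It relies on the projection of the weak order onto sortable elements, the description of its fibers by cones, the antipodal symmetry of finite Cambrian fans, and a comparison of sorting words by means of cosets.

The proof given here needs none of these.
A short induction, starting from the definition, matches sortable elements with periodic binary trees in such a way that the labels are the arrows.
Two glued trees have the same finite subtrees, so we can draw them as one diagram, in which one node per period has two parents.
A formula for the skew-symmetric form (Lemma~\ref{omega}) then shows that mutating the labels of any diagram is the same as rotating it.
Only standard facts about affine permutations are needed to conclude that $(\DCamb_\Omega,\DC_\Omega)$ is a complete descending framework.
The last four properties in Theorem~\ref{cycle thm} hold for every descending framework, and we quote that general fact from~\cite{framework}, just as \cite{cycle} does.

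Trees have a long history in this subject.
For a linearly oriented path, the relation between binary trees, the weak order and the Cambrian lattice is in \cite{BW,cambrian}, and \cite[Remark~8.5]{cycle} suggests type-$A$ combinatorics as an alternative for one step of the original proof.
Our argument for cover relations uses the bracket vectors of Huang and Tamari~\cite{HT}.
The idea of reading $\mathbf c$-vectors from the edges of a tree, and checking the mutation rule on the tree, appears in work of Igusa and Ostroff~\cite{IO} in type $A$, and of Igusa, Todorov and Weyman~\cite{ITW} for the \emph{acyclic} orientations of a cycle.
Closest to this paper is the work of Barkley and Defant~\cite{BD}.
The periodic trees below are their translation-invariant binary in-ordered trees, and the spine and the post-order reading are also theirs.
Our gluing corresponds to their passage from the cyclic to the affine Tamari lattice, whose Hasse diagram they identify with the type-$D_n$ exchange graph using $\tau$-tilting theory.
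What we add is a direct proof of Theorem~\ref{cycle thm} from this model.
No result of the papers named in this paragraph is assumed.

Sections~\ref{root sec}--\ref{camb sec} contain the definitions.
Section~\ref{tree sec} translates sortable elements into trees, Section~\ref{glue sec} describes the gluing, and Section~\ref{proof sec} checks the framework conditions.

\section{Roots and affine permutations}\label{root sec}
Let $V$ be a real vector space with basis the simple roots $\alpha_i$, indexed modulo~$n$, and put $\delta=\alpha_1+\cdots+\alpha_n$.
The exchange matrix of $\Omega$ defines a skew-symmetric form $\omega$ on $V$, with $\omega(\alpha_i,\alpha_{i+1})=1$ and $\omega(\alpha_i,\alpha_j)=0$ for $j\not\equiv i\pm1$.
Throughout, intervals are intervals of integers, congruences are modulo $n$, and \newword{periodic} means invariant under translation by $n$.

For integers $a\le b$, put
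\[\beta_{ab}=\alpha_a+\cdots+\alpha_{b-1}\qquad\text{and}\qquad\beta_{ba}=-\beta_{ab}.\]
Then $\beta_{ab}+\beta_{bc}=\beta_{ac}$ for all $a,b,c$.
The real roots of type $\tilde A_{n-1}$ are the $\beta_{ab}$ with $a\not\equiv b$.
Such a root determines the pair $(a,b)$ up to translation by $n\ZZ$, and its class modulo $\RR\delta$ determines the residues of $a$ and $b$.

The Coxeter group $W$, with generators $S=\set{s_1,\ldots,s_n}$, acts on $\ZZ$: the generator $s_i$ swaps $i+kn$ and $i+1+kn$ for all $k$.
Its action on $V$ is $w\beta_{ab}=\beta_{w(a)w(b)}$.
An \newword{inversion} of $w$ is a pair $a<b$ such that $b$ precedes $a$ in the sequence $\ldots,w(1),w(2),\ldots$.
The length $\ell(w)$ counts inversions up to translation, and the \newword{weak order} is containment of inversion sets.
See \cite[Sections~3.1 and~8.3]{BjBr}.
For an interval $X=[a,b]$ with at most $n$ elements, the set $S_X=\set{s_a,\ldots,s_{b-1}}$ generates a copy $W_X$ of the symmetric group on $X$.
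We also put $S_\ZZ=S$ and $W_\ZZ=W$.

\begin{lemma}\label{omega}
Suppose $0<q-p<n$.
Let $h$ be the periodic function on $\ZZ$ that equals $1$ at $p$ and $q$, equals $2$ on $(p,q)$, and vanishes on the remaining residue classes.
Then $\omega(\beta_{pq},\beta_{xy})=h(x)-h(y)$ for all integers $x$ and $y$.
\end{lemma}
\begin{proof}
Let $h_i$ be the indicator function of $\set{i,i+1}+n\ZZ$.
Because $n\ge3$, we have $\omega(\alpha_i,\alpha_j)=h_i(j)-h_i(j+1)$.
We may assume $x\le y$.
Sum over $p\le i<q$ and $x\le j<y$, and note that $h=h_p+\cdots+h_{q-1}$.
\end{proof}

\section{Complete descending frameworks}\label{frame sec}
We need the definitions of~\cite{framework} only for skew-symmetric matrices and only in the complete case, where there are no half-edges.
Let $G$ be a connected simple graph that is regular of degree $n$.
Suppose each vertex $v$ and incident edge $e$ carry a \newword{label} $C(v,e)\in V$, and let $C(v)$ be the set of labels at $v$.
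Then $(G,C)$ is a \newword{complete framework} if the following three conditions hold.

\medskip\noindent
\textbf{Sign condition:}
Each label $\beta$ is nonzero, and $\sgn(\beta)\beta$ is a nonnegative combination of simple roots for some $\sgn(\beta)\in\set{\pm1}$.

\medskip\noindent
\textbf{Base condition:}
The labels at some vertex $v_b$ are the simple roots.

\medskip\noindent
\textbf{Transition condition:}
If an edge $e$ joins $v$ to $v'$ and $\beta=C(v,e)$, then $C(v',e)=-\beta$, and the map
\[M_\beta(\gamma)=\gamma+\max\bigl(0,\sgn(\beta)\,\omega(\beta,\gamma)\bigr)\,\beta\]
sends $C(v)\setminus\set\beta$ into $C(v')$.

\medskip
The maps $M_\beta$ and $M_{-\beta}$ are mutually inverse.
So if $M_\beta$ sends $C(v)\setminus\set\beta$ \emph{onto} $C(v')\setminus\set{-\beta}$, then the last requirement holds at both ends of $e$.

Direct each edge away from the end where its label is negative.
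A complete framework is \newword{descending} if it satisfies two more conditions.
(A third, the Full edge condition, is vacuous when there are no half-edges.)

\medskip\noindent
\textbf{Unique minimum condition:}
Every vertex other than $v_b$ has a negative label.

\medskip\noindent
\textbf{Descending chain condition:}
Every directed walk is finite.

\medskip
By \cite[Theorem~4.20]{framework}, every descending framework is exact, polyhedral, well-connected and simply connected.
These four notions, defined in \cite[Section~4]{framework}, play no further role here.
It is therefore enough to prove the following.

\begin{theorem}\label{main theorem}
The pair $(\DCamb_\Omega,\DC_\Omega)$ is a complete framework and is descending.
\end{theorem}

\section{The doubled Cambrian graph}\label{camb sec}
This section recalls the construction from \cite{cyclic,cycle}.
For $J\subsetneq S$, let $c(J)$ be the product of the elements of $J$, taken in any order that puts $s_i$ before $s_{i+1}$ whenever both occur.
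An element $v\in W$ is \newword{$\Omega$-sortable} if it has a reduced word
\[c(J_1)\,c(J_2)\,c(J_3)\cdots\qquad\text{with}\qquad S\supsetneq J_1\supseteq J_2\supseteq J_3\supseteq\cdots.\]
A letter that this word skips never returns, so the word is the leftmost reduced word for $v$ in $c(J_1)^\infty$, that is, the usual sorting word.
In particular $v$ determines the sets $J_k$.
The set $J(v)=J_1$ is the \newword{support} of $v$.

Each generator $s_i$ with $J(v)\cup\set{s_i}\ne S$ contributes a label, obtained by applying to $\alpha_i$ the part of the word that precedes the first skip of $s_i$.
Explicitly, take $k$ minimal with $s_i\notin J_k$, and let $s_p,\ldots,s_{i-1}$ be the longest run of elements of $J_k$ ending at $s_{i-1}$, with $p=i$ if the run is empty.
Then
\begin{equation}\label{label}
C^i_\Omega(v)=c(J_1)\cdots c(J_{k-1})\,s_p\cdots s_{i-1}\,\alpha_i=c(J_1)\cdots c(J_{k-1})\,\beta_{p,i+1}.
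\end{equation}
Let $C_\Omega(v)$ be the set of these labels.
The graph $\Camb_\Omega$ is the Hasse diagram of the weak order restricted to $\Omega$-sortable elements.
It is finite, since proper parabolic subgroups of $W$ are finite.
An edge $v'\lessdot v$ is labeled $\beta$ at $v$ and $-\beta$ at $v'$, where $\beta$ is the unique root with $\beta\in C_\Omega(v)$ and $-\beta\in C_\Omega(v')$.
Proposition~\ref{covers} will confirm that there is exactly one such root.

The same definitions apply to the opposite orientation $-\Omega$.
We write $-\Camb_{-\Omega}$ for $\Camb_{-\Omega}$ with all labels negated.
The diagram automorphism $i\mapsto-i-1$ exchanges $\Omega$ and $-\Omega$.
Followed by negation, it acts on $V$ as the \newword{mirror map}
\[\beta_{ab}\longmapsto\beta_{-a,-b}.\]
Thus $-\Camb_{-\Omega}$ is a copy of $\Camb_\Omega$ with mirrored labels.
The mirror map negates both $\sgn$ and $\omega$, so it preserves the Transition condition.

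Finally, $\DCamb_\Omega$ is formed from $\Camb_\Omega$ and $-\Camb_{-\Omega}$ as follows.
A vertex of the first graph with $n-1$ labels is identified with a vertex of the second graph with $n-1$ labels when the two label sets $C$ define the same cone
\begin{equation}\label{cone}
\set{x\in V^*:\langle x,\delta\rangle=0\text{ and }\langle x,\beta\rangle\ge0\text{ for all }\beta\in C}
\end{equation}
in the boundary of the Tits cone.
Edges with the same endpoints are merged.
The labeling $\DC_\Omega$ is inherited from the two graphs, so a glued vertex receives the union of two label sets.
We show in Section~\ref{glue sec} that this rule pairs off the vertices with $n-1$ labels, and that the pairing is the bijection $\eta$ of \cite[Section~7]{cycle}.

\section{Sortable elements as trees}\label{tree sec}
A \newword{binary tree} on a nonempty finite interval $X$ consists of a root $m\in X$ together with binary trees on $\set{a\in X:a<m}$ and $\set{a\in X:a>m}$.
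These are the left and right subtrees of $m$, and either may be empty.
We draw an arrow to $m$ from the root of each nonempty subtree.
The \newword{label} of an arrow $a\to b$ is $\beta_{ab}$, so leftward arrows have negative labels and rightward arrows have positive labels.

A \newword{rising tree} is given by a nonempty periodic set of integers, its \newword{spine}, and a periodic choice of a binary tree on each \newword{gap} $(p,p')$ between consecutive spine nodes.
We draw an arrow $p\to p'$.
If the gap is nonempty, we also draw an arrow from its root to $p$, making the gap the right subtree of $p$.
A rising tree is \newword{thin} if its spine is a single residue class, and \newword{thick} otherwise.
We count arrows up to translation by $n\ZZ$, so there are $n$ of them.
Their labels are distinct real roots, except that the spine arrow of a thin tree has label $\delta$.

A binary tree on a finite interval $X$ has the same shape, if we take its spine to be the path from $\min X$ to the root.
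In both settings, a \newword{block} is a spine node together with its right subtree.
The \newword{post-order reading} of a binary tree lists the left subtree, then the right subtree (both recursively), and then the root.
It is the concatenation of the readings of the blocks.

Let $X$ be either $\ZZ$ or a nonempty interval with at most $n$ elements.
By a tree on $X$ we mean a rising tree in the first case and a binary tree in the second.
For such a tree $T$, define $v_T\in W_X$ by requiring that $v_T(a),\ldots,v_T(b)$ be the post-order reading of $[a,b]$, for every block $[a,b]$.

\begin{proposition}\label{dictionary}
The map $T\mapsto v_T$ is a bijection from trees on $X$ to $\Omega$-sortable elements of $W_X$.
The roots $C^i_\Omega(v_T)$ with $s_i\in S_X$ are the labels of $T$ other than~$\delta$.
\end{proposition}
\begin{proof}
\textbf{Step 1: Reduction to one block.}
Fix $J\subseteq S_X$ with $J\ne S$, and cut $X$ into pieces by separating $i$ from $i+1$ whenever $s_i\notin J$.
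We will match the sortable elements with support $J$ to the trees whose blocks are these pieces.
Such an element $v$ is a commuting product of sortable elements with support $S_Y$, one for each piece $Y$ up to translation.
The labels $C^i_\Omega(v)$ with $s_i\in J$ are the labels of these factors.
If $s_i\notin J$ separates a piece $[p,p')$ from the next piece, then \eqref{label} gives $C^i_\Omega(v)=\beta_{pp'}$, the label of the spine arrow $p\to p'$.
The one exception is that $C^i_\Omega(v)$ is undefined when $J\cup\set{s_i}=S$, which is exactly when $\beta_{pp'}=\delta$.
So it suffices to prove, for each piece $Y=[a,b]$:
\begin{itemize}
\item[$(*)$] The map $T\mapsto v_T$ is a bijection from trees on $Y$ with root $a$ to sortable elements with support $S_Y$, and the labels of $T$ are the $C^i_\Omega(v_T)$ with $s_i\in S_Y$.
\end{itemize}

\textbf{Step 2: Proof of $(*)$.}
We induct on $|Y|$, the case $a=b$ being trivial.
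The element $c=s_a\cdots s_{b-1}$ sends $b$ to $a$ and adds $1$ to the other elements of $Y$.
The sortable elements with support $S_Y$ are the products $cu$ with $u\in W_Y$ sortable and $\ell(cu)=\ell(c)+\ell(u)$.
By \eqref{label}, $C^i_\Omega(cu)=c\,C^i_\Omega(u)$ for $s_i\in S_Y$.

Multiplying $u$ by $c$ turns the largest of the entries $u(a),\ldots,u(b)$ into the smallest and keeps the relative order of the others.
Hence the length grows by $b-a$ if and only if $u(b)=b$, that is, if and only if $\set b$ is a piece for the support of $u$.
All pieces are then smaller than $Y$.
By Step~1 and induction, these elements $u$ are the $v_U$ for trees $U$ on $Y$ with root $b$, and their labels are as claimed.
Applying $c$ to the nodes of $U$ turns the left subtree of $b$ into the right subtree of $a$.
This is a bijection onto the trees with root $a$, and it replaces $v_U$ by $cv_U$ and each label $\beta$ by $c\beta$.
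\end{proof}

Now let $q\to p$ be a leftward arrow of a rising tree $T$.
Then $q$ is not on the spine, $0<q-p<n$, and the left subtree of $q$ is the interval $(p,q)$.
The \newword{rotation} of $T$ at this arrow is obtained by making the following changes and all their translates.
\begin{enumerate}
\item[(R1)] Reverse the arrow $q\to p$.
\item[(R2)] If $(p,q)$ is nonempty, with root $z$, replace $z\to q$ by $z\to p$.
\item[(R3)] Replace each arrow $p\to y$ of $T$ by $q\to y$.
\end{enumerate}
The result is again a rising tree.
If $p$ is off the spine, we have performed the usual rotation of a binary tree inside a gap.
If $p$ is on the spine, then the root $q$ of a gap has joined the spine, and its two subtrees have become gaps.
Conversely, every rightward arrow $p\to q$ of a rising tree with $q\ne p+n$ is produced by (R1) in exactly one rotation.
For an arrow inside a gap, undo the usual rotation.
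For a spine arrow, remove $q+n\ZZ$ from the spine and make $q$ the root of the merged gap.

\begin{proposition}\label{covers}
The elements covered by $v_T$ in $\Camb_\Omega$ are the $v_{T'}$ with $T'$ a rotation of $T$.
Such an edge is labeled at each end by the label of the arrow being reversed.
Consequently, labeling is a bijection from the edges at $v_T$ to $C_\Omega(v_T)$.
\end{proposition}
\begin{proof}
Let $r_T(a)$ be defined so that the right subtree of $a$ is $(a,r_T(a)]$.
A pair $a<b$ is an inversion of $v_T$ exactly when $b\le r_T(a)$.
Thus $v_U\le v_T$ if and only if $r_U\le r_T$ pointwise.
Rotation at $q\to p$ lowers $r_T(p)$ to $q-1$ and changes no value outside $p+n\ZZ$.
So the rotations of $T$ give pairwise incomparable elements below $v_T$.

Suppose $v_U<v_T$.
Choose $p$ with $r_U(p)<r_T(p)$ and with $r_T(p)-p$ minimal, and let $q$ be the root of the right subtree of $p$ in $T$.
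By minimality, $r_U(q)=r_T(q)=r_T(p)>r_U(p)$.
Hence $q$ is not in the right subtree of $p$ in $U$, so $r_U(p)\le q-1$.
Thus $v_U\le v_{T'}$, where $T'$ is the rotation at $q\to p$.
This proves the first assertion.

Apart from $p\to q$, every arrow of $T'$ joins the start of a directed path of $T$ to its end, and so is not the reverse of an arrow of $T$.
This proves the second assertion.
For the third, leftward arrows account for the lower covers of $v_T$, and rightward arrows with label other than $\delta$ account for the upper covers.
\end{proof}

\section{Gluing thin trees}\label{glue sec}
A \newword{falling tree} is the image of a rising tree under $a\mapsto-a$.
It is again given by a spine and binary trees on the gaps, but now the spine arrows are $p'\to p$, and the root of the gap $(p,p')$ points to $p'$.
By the mirror images of Propositions~\ref{dictionary} and~\ref{covers}, the vertices of $-\Camb_{-\Omega}$ are the falling trees, their labels are the labels of arrows other than $-\delta$, and the edges are the mirrored rotations.
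In both graphs, the vertices with $n-1$ labels are the thin trees.

Let $T$ be a thin rising tree with spine $p+n\ZZ$, and let $m$ be the root of its gap $(p,p+n)$.
Write $T^*$ for the falling tree with the same spine and the same trees on the gaps.

\begin{proposition}\label{glue}
The identifications that form $\DCamb_\Omega$ are exactly those of $T$ with $T^*$, as $T$ runs over thin rising trees.
\end{proposition}
\begin{proof}
The vertices $T$ and $T^*$ share the $n-2$ labels of the gap.
Their remaining labels are $\beta_{mp}$ and $\beta_{m,p+n}=\beta_{mp}+\delta$.
So they define the same cone~\eqref{cone}.

It remains to see that this cone determines $T$.
The $n-1$ arrows in question form a spanning tree on $\ZZ/n\ZZ$, so their labels are a basis of $V/\RR\delta$.
The cone is therefore simplicial, and its inward normals determine these arrows modulo $n$.
We recover the residue of $p$ as the only one that no arrow leaves, and then we recover the tree on the gap.
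\end{proof}

Define the \newword{diagram} $D(T)$ of a thin tree $T$ by superimposing $T$ and $T^*$ and erasing their spine arrows.
Equivalently, replace the arrow $p\to p+n$ of $T$ by $m\to p+n$.
A thick tree is its own diagram.
Thus the labels at any vertex of $\DCamb_\Omega$ are the labels of the $n$ arrows of its diagram.

\begin{example}
Take $n=3$.
The tree of $s_1s_2s_1$ is thin, with arrows $3\to2\to1$ and $1\to4$.
It is glued to the falling tree with arrows $3\to2\to4$ and $4\to1$, which represents the $(-\Omega)$-sortable element $s_3s_2$.
The diagram has labels $-\alpha_1$, $-\alpha_2$ and $\alpha_2+\alpha_3$.
Reversing $2\to1$ yields the tree of $s_2$, with labels $\alpha_1$, $-\alpha_2$ and $\alpha_2+\alpha_3$.
See Figure~\ref{fig}.
\end{example}

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=4.6mm,y=6mm,>=stealth,every node/.style={inner sep=1pt,font=\small}]
\foreach \k/\y in {1/2,2/1,3/0,4/2.4,5/1.4,6/0.4,7/2.8} \node (a\k) at (\k,\y) {$\k$};
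\foreach \s/\t in {3/2,2/1,6/5,5/4,1/4,4/7} \draw[->] (a\s)--(a\t);
\foreach \k/\y in {1/2.4,2/1.2,3/0,4/2.4,5/1.2,6/0,7/2.4} \node (b\k) at (\k+9,\y) {$\k$};
\foreach \s/\t in {3/2,2/1,2/4,6/5,5/4,5/7} \draw[->] (b\s)--(b\t);
\foreach \k/\y in {1/0.7,2/1.3,3/0,4/1.9,5/2.5,6/1.2,7/3} \node (c\k) at (\k+18,\y) {$\k$};
\foreach \s/\t in {1/2,2/4,4/5,5/7,3/2,6/5} \draw[->] (c\s)--(c\t);
\end{tikzpicture}
\caption{The tree of $s_1s_2s_1$, its diagram, and its rotation at $2\to1$}
\label{fig}
\end{figure}

\begin{lemma}\label{diagram}
If $T'$ is the rotation of a rising tree $T$ at $q\to p$, then the rules \textup{(R1)--(R3)}, applied to $D(T)$, produce $D(T')$.
\end{lemma}
\begin{proof}
If $T$ is thick, so is $T'$, and there is nothing to prove.
Let $T$ be thin.
If $p$ is off the spine, then $T'$ is thin with the same spine.
The root of the gap changes only if it was $p$, and then (R3) transfers both arrows leaving $p$ to the new root~$q$.
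If $p$ is on the spine, then $T'$ is thick and $q$ is the root of the gap of $T$.
No arrow of $D(T)$ leaves $p$, and the spine arrow $q\to p+n$ of $T'$ is already present in $D(T)$.
\end{proof}

\begin{remark}
In \cite[Section~7]{cycle} the pairing is also given by the formula
\[\eta(s_p\cdots s_{p+n-2}\,u)=s_{p+n-1}\cdots s_{p+1}\,(u')^{++}.\]
Here $u$ and $u'$ are the $\Omega$-sortable and $(-\Omega)$-sortable elements of $W_{[p,p+n-2]}$ having opposite label sets in that subgroup, and ${}^{++}$ adds $2$ to all indices.
This is the map $T\mapsto T^*$.
Indeed, by Step~2 of Proposition~\ref{dictionary}, the tree of $u$ is the gap of $T$ shifted one step to the left.
By the mirror image of that proposition, $u'$ has the same tree.
So the tree of $(u')^{++}$ is the gap shifted one step to the right, and the mirror image of Step~2 identifies the right side of the formula with $T^*$.
\end{remark}

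\section{Proof of Theorem~\ref{main theorem}}\label{proof sec}
\begin{proof}[Proof of Theorem~\ref{main theorem}]
We first check that each vertex has exactly one edge for each of its $n$ labels.
At a thick tree, this is Proposition~\ref{covers} or its mirror image.
At a glued vertex, the $n-2$ arrows inside the gap give the same rotations, with the same labels, in both graphs, so these edges are merged in pairs.
The other two edges lead to a thick rising tree and a thick falling tree.
Thus $\DCamb_\Omega$ is simple and regular of degree $n$.
The Sign condition holds because labels are roots, and the Base condition holds at the rising tree $v_b$ with spine $\ZZ$.

\medskip\noindent
\textbf{Transition.}
By mirror symmetry, it suffices to consider the edge from a rising tree $T$ to its rotation $T'$ at a leftward arrow $q\to p$.
This edge has label $\beta=\beta_{qp}$ at $T$ and $-\beta$ at $T'$.
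By Lemma~\ref{diagram}, we must show that $M_\beta$ acts on the other arrows of $D(T)$ by (R2) and (R3).

Let $x\to y$ be such an arrow.
With $h$ as in Lemma~\ref{omega},
\[M_\beta(\beta_{xy})=\beta_{xy}+\max\bigl(0,h(x)-h(y)\bigr)\,\beta_{qp}.\]
If $h(x)=0$, then the label is unchanged.
Otherwise we translate so that $p\le x\le q$.
\begin{itemize}
\item
Suppose $p<x<q$.
Then $y$ is also in $(p,q)$ and the label is unchanged, unless $x$ is the root $z$ of this subtree.
In that case $y=q$ and $h(x)-h(y)=1$, so the label becomes $\beta_{zp}$.
This is (R2).
\item
Suppose $x=p$.
Either $y$ is a spine node not congruent to $p$, or $y$ lies in the same gap as $p$ but outside $[p,q]$.
In both cases $h(y)=0$, so the label becomes $\beta_{qy}$.
This is (R3).
\item
Suppose $x=q$.
Then two arrows leave $q$, so $T$ is thin and $y=p+n$.
Thus $h(x)=h(y)$ and the label is unchanged.
\end{itemize}
This proves the Transition condition.

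\medskip\noindent
\textbf{Descent.}
A rising tree other than $v_b$ has a nonempty gap, whose root points left.
A thick falling tree has leftward spine arrows.
This gives the Unique minimum condition.

The extra arrow in the diagram of a thin rising tree points right.
So by Proposition~\ref{covers}, every edge directed away from a vertex of $\Camb_\Omega$ leads to a lower cover in $\Camb_\Omega$.
A directed walk that meets $\Camb_\Omega$ therefore stays there and terminates.
A directed walk that avoids $\Camb_\Omega$ moves up in the finite poset of $(-\Omega)$-sortable elements, and also terminates.
This gives the Descending chain condition.
Finally, a maximal directed walk from any vertex ends at $v_b$, so $\DCamb_\Omega$ is connected.
\end{proof}

\end{document}
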